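\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}

\title{Shortest escape curves for ellipsoids and slabs\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellman asked for the shortest curve that cannot be moved rigidly into a given region. For a slab, this is Zalgaller's problem of the shortest curve of unit width. We treat every ellipsoid and elliptic cylinder $\sum\alpha_jx_j^2<1$, $0\le\alpha_1\le\dots\le\alpha_n$, in every dimension. We prove that the shortest length equals
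\[
 \min_{1\le p\le n}\sqrt{\frac{2(p+1)^3}{\alpha_1+\dots+\alpha_p}}
\]
up to a universal factor, and that this factor tends to one when no single axis dominates. The asymptotically optimal curves run once through the vertices of a regular simplex. The proof rests on an exact inequality between the length of a closed curve and the covariance of an arbitrary measure on it. For the slab, we show that the shortest curve of unit width in $\R^n$ has length $(c+o(1))n^{3/2}$ with $0.5773<c<0.6874$. This is strictly below the value $1/\sqrt2$ given by the simplex.
\end{abstract}

\section{Introduction}
We begin with the minimization problem and what is known about it, and then state our results.

Throughout, a curve $\gamma:[0,1]\to\R^n$ is continuous and rectifiable, with length $L(\gamma)$. We also write $\gamma$ for its image. For a nonzero list $\alpha=(\alpha_1,\dots,\alpha_n)$ with $0\le\alpha_1\le\dots\le\alpha_n$, put
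\[
 \rho_\alpha(\gamma)=\min_{o,\,(u_j)}\ \max_{x\in\gamma}
 \Bigl(\sum_{j=1}^n\alpha_j\ip{u_j}{x-o}^2\Bigr)^{1/2},
 \qquad
 \ell_{\rm open}(\alpha)=\inf_{\rho_\alpha(\gamma)>0}\frac{L(\gamma)}{\rho_\alpha(\gamma)}.
\]
The minimum runs over all points $o$ and orthonormal bases $(u_j)$. Restricting the infimum to closed curves defines $\ell_{\rm closed}(\alpha)$. A curve fits into the region $\sum\alpha_jx_j^2<1$ exactly when $\rho_\alpha(\gamma)<1$. So $\ell_{\rm open}(\alpha)$ is the length of the shortest escape path in Bellman's lost-in-a-forest problem~\cite{Bellman,FinchWetzel} for that region.

If $\alpha$ consists of $k$ zeros followed by $n-k$ ones, the region is the unit \emph{tube} around a $k$-dimensional affine subspace. For $k=n-1$ it is a slab, and $2\rho_\alpha$ is the width $w(\gamma)$. We write $m_n$ and $m_n^{\rm closed}$ for the infima of $L/w$ over all curves and over closed curves in $\R^n$.

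Most work on the slab concerns $n\le3$. Zalgaller~\cite{ZalgallerPlanar} found $m_2\approx2.2783$, see also~\cite{AdhikariPitman}, and proposed minimizers in $\R^3$~\cite{Zalgaller}. Ghomi~\cite{Ghomi} proved $m_3\ge3.7669$ and $m_3^{\rm closed}\ge\sqrt{\pi^2+16}$, using an alternation theorem of Wienholtz. Bartels, Choy, Wu and Li~\cite{BCWL} showed that Zalgaller's open candidate has width below one. They constructed a thirteen-piece curve giving $m_3<3.9051242$, and a closed polygon giving $m_3^{\rm closed}<5.0943935$. The complexity of these curves suggests that one should look for a simple law in high dimensions instead.

There, only orders of magnitude seem to be known. Iterating Ghomi's argument gives a lower bound for $m_n$ of order $\sqrt n$. Nazarov~\cite[Appendix]{GhomiWenk} proved that a curve whose convex hull contains a unit ball has length at least $Cn^{3/2}$, for a small absolute constant $C$. A path on the cross-polytope attains this order~\cite{AHKS}, and applying the bound to $\gamma\cup(-\gamma)$ shows that $m_n$ has the same order. We know of no formula for general ellipsoids, and of no sharp constant for tubes around subspaces of large dimension.

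\paragraph{Our contribution.} Define
\begin{equation}\label{eq:kappa}
 \kappa(\alpha)=\max_{1\le p\le n}\frac{\alpha_1+\dots+\alpha_p}{2(p+1)^3},\qquad
 \tau(\alpha)=\max_{1\le p\le n}\frac{\alpha_p}{p^3},\qquad
 \Lambda=\kappa^{-1/2},\qquad \eta=\frac\tau\kappa .
\end{equation}
The ratio $\eta$ measures how much one axis can contribute to $\kappa$. Since $2(p+1)^3\le16p^3$, we always have $\eta\le16$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a constant $C_\eps$ such that, for every $n$ and every $\alpha$,
\[
 \frac{\Lambda(\alpha)}{1+\eps+C_\eps\sqrt{\eta(\alpha)}}
 \le\ell_{\rm open}(\alpha)\le\ell_{\rm closed}(\alpha)\le\Lambda(\alpha).
\]
In particular both lengths equal $\Lambda$ up to a universal factor, and both are $(1+o(1))\Lambda$ as $\eta\to0$.
\end{theorem}

The upper bound comes from a \emph{regular tour}, by which we mean a closed polygon that visits each vertex of a regular simplex once. For tubes, the theorem takes the following form.

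\begin{corollary}\label{cor:tube}
As $k\to\infty$ and $n-k\to\infty$, the shortest open or closed curve in $\R^n$ that fits in no unit tube around a $k$-dimensional affine subspace has length
\[
 (1+o(1))\sqrt{\frac{2n^3}{n-k}}\quad\text{if }n\le\tfrac32k,
 \qquad
 (1+o(1))\sqrt{\frac{27}2}\;k\quad\text{if }n\ge\tfrac32k .
\]
\end{corollary}

The constants come from an inequality that is exact in every dimension.

\begin{theorem}\label{thm:cov}
Let $\gamma$ be a closed curve in $\R^n$ and $\mu$ any probability measure on it. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of the covariance matrix of $\mu$, and put $\lambda_{n+1}=0$. Then
\begin{equation}\label{eq:cov}
 L(\gamma)^2\ge2\sum_{p=1}^n(p+1)^3(\lambda_p-\lambda_{p+1}).
\end{equation}
In particular, $\lambda_n\ge1$ implies $L(\gamma)^2\ge2(n+1)^3$. Equality in this last bound is attained, and only by a regular tour with $n+1$ vertices.
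\end{theorem}

For the slab, $\eta$ is not small, and a regular tour gives $m_n\le(n+1)^{3/2}/\sqrt2$. In this case the simplex is not asymptotically optimal.

\begin{theorem}\label{thm:slab}
For every $n\ge2$ we have $m_n^2\ge m_{n-1}^2+n^2$, and hence $m_n^2\ge n(n+1)(2n+1)/6$. The sequences $m_n/n^{3/2}$ and $m_n^{\rm closed}/n^{3/2}$ have a common limit $c$, and
\[
 0.5773<\frac1{\sqrt3}\le c\le\Bigl(\frac{23}{4\sqrt6}-\frac{15}8\Bigr)^{1/2}<0.6874 .
\]
\end{theorem}

A ball of radius one has width two, so Nazarov's inequality holds with $C=2/\sqrt3$.

When $\mu$ is arclength, bounds like~\eqref{eq:cov} follow from Fourier analysis, as in King and Mixon~\cite{KingMixon}; see also Kozdoba~\cite{Kozdoba} on small mean-square projections of curves. For escape problems we must allow every measure, and this changes both the constant and the extremal curve.

Section~\ref{sec:curve} gives the construction. Section~\ref{sec:string} proves Theorem~\ref{thm:cov}, Section~\ref{sec:fit} proves Theorem~\ref{thm:main}, and Section~\ref{sec:slab} treats the slab. Section~\ref{sec:end} records what remains open. No step uses computer assistance.

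\section{Exact construction and length}\label{sec:curve}
Table~\ref{tab:notation} lists the notation shared by the following sections.

\begin{table}[ht]
\centering
\caption{Notation}\label{tab:notation}
\small
\begin{tabular}{@{}ll@{}}
\toprule
Notation & Meaning\\
\midrule
$\alpha,\ a,\ \beta$ & Nondecreasing lists of nonnegative coefficients.\\
$\kappa,\ \tau,\ \Lambda,\ \eta$ & The quantities in~\eqref{eq:kappa}.\\
$C_\mu,\ \lambda_j$ & Covariance matrix of $\mu$ and its eigenvalues, in decreasing order.\\
$z_j,\ D$ & Eigenvalues of a string, in increasing order, and their polynomial.\\
$\K(\beta)$ & Symmetric matrices whose spectrum is majorized by $\beta$.\\
\bottomrule
\end{tabular}
\end{table}

Let $1\le p\le n$ and $N=p+1$. The points
\[
 v_i=\sqrt N\Bigl(e_i-\frac1N\sum_{j=1}^Ne_j\Bigr),\qquad 1\le i\le N,
\]
span a $p$-dimensional space, which we regard as a subspace of $\R^n$. They satisfy
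\[
 |v_i-v_j|^2=2N\quad(i\ne j),\qquad \sum_iv_i=0,\qquad \frac1N\sum_iv_iv_i^{\mathsf T}=\Pi,
\]
where $\Pi$ is the orthogonal projection onto their span. Let $\Gamma_p$ be the closed polygon $v_1v_2\cdots v_N$.

\begin{proposition}\label{prop:tour}
We have $L(\Gamma_p)^2=2(p+1)^3$ and $\rho_\alpha(\Gamma_p)^2\ge\alpha_1+\dots+\alpha_p$. Consequently $\ell_{\rm closed}(\alpha)\le\Lambda(\alpha)$.
\end{proposition}
\begin{proof}
There are $N$ edges of length $\sqrt{2N}$. For any point $o$ and any symmetric matrix $A$ with spectrum $\alpha$,
\[
 \frac1N\sum_i\ip{A(v_i-o)}{v_i-o}=\tr(A\Pi)+\ip{Ao}o\ge\alpha_1+\dots+\alpha_p,
\]
by Ky Fan's minimum principle. Some vertex attains at least this average.
\end{proof}

This averaging is the usual lower bound for the radii of a simplex, cf.~\cite{Brandenberg}.

\begin{proof}[Proof of Corollary~\ref{cor:tube} from Theorem~\ref{thm:main}]
For a tube,
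\[
 \Lambda^2=\min_{k<p\le n}\frac{2(p+1)^3}{p-k},\qquad \tau=\frac1{(k+1)^3}.
\]
The quotient decreases until $p+1=\frac32(k+1)$ and increases afterwards. This gives the stated asymptotics for $\Lambda$. Taking $p=k+s$ with $s=\min(k+1,n-k)$ shows that $\eta\le16/s\to0$.
\end{proof}

For a bounded example, take the ellipsoid with semi-axes $j^{-b}$, $1\le j\le n$, where $b>1$ is fixed. Then $\alpha_j=j^{2b}$ and $\eta\to0$, so the shortest escape path has length $(1+o(1))\sqrt{4b+2}\,n^{1-b}$.

\section{Derivation of the sharp inequality}\label{sec:string}
We regard a measure on a closed curve as a circular string loaded with point masses. Theorem~\ref{thm:cov} then becomes a lower bound for the sum of the first eigenvalues of this string. Krein~\cite{Krein} solved extremal problems of this kind for individual eigenvalues. For the sum, we use that the characteristic polynomial of a string oscillates with amplitude at least $4$, as in Floquet theory. The main observation is that this property survives when the high eigenvalues are deleted.

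\subsection{An extremal problem for polynomials}
Let $N\ge2$ and
\[
 D(z)=z\prod_{j=1}^{N-1}\Bigl(1-\frac z{z_j}\Bigr),\qquad 0=z_0<z_1\le\dots\le z_{N-1}.
\]
Call $D$ \emph{admissible} if $\max_{[z_{j-1},z_j]}D\ge4$ for every odd $j\le N-1$. Write $S(D)=z_1+\dots+z_{N-1}$.

\begin{lemma}\label{lem:poly}
Every admissible $D$ of degree $N$ has $S(D)\ge2N^3$. If equality holds, all the maxima above equal $4$.
\end{lemma}
\begin{proof}
Since $D(z)\le z$ on $[0,z_1]$, admissibility forces $z_1\ge4$. The admissible root lists with $S$ below a given bound therefore form a compact set. So it suffices to consider a polynomial $D$ that minimizes $S$.

The intervals $[z_{j-1},z_j]$ with $j$ odd are nondegenerate. By Rolle's theorem, $D'$ has simple zeros $0<c_1<\dots<c_{N-1}$ with $c_j\in[z_{j-1},z_j]$, and
\begin{equation}\label{eq:crit}
 D(c_j)\ge4\quad(j\text{ odd}),\qquad D(c_j)\le0\quad(j\text{ even}).
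\end{equation}
Consider the polynomials $z+b_2z^2+\dots+b_Nz^N$ near $D$. The derivative of the $j$th critical value with respect to $b_i$ is $c_j^{\,i}$. This matrix is invertible, so the critical values are local coordinates. Every nearby polynomial satisfying~\eqref{eq:crit} is admissible. Indeed, it has a root in each $[c_j,c_{j+1}]$ and one in $[c_{N-1},\infty)$, and a root at a critical point is double.

Suppose that one inequality in~\eqref{eq:crit} is strict, say the $j$th. We can then move $D(c_j)$ in both directions while fixing the other critical values. The velocity of this deformation is a nonzero multiple of
\[
 Q(z)=\frac{z^2D'(z)}{z-c_j}.
\]
If $D=b_N(z^N-Sz^{N-1}+\cdots)$, then $Q=b_N\bigl(Nz^N-((N-1)S-Nc_j)z^{N-1}+\cdots\bigr)$. The derivative of the sum of the roots in the direction $Q$ is therefore
\[
 \frac d{dt}\Big|_{t=0}\frac{S+t((N-1)S-Nc_j)}{1+Nt}=-(S+Nc_j)\ne0 .
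\]
This contradicts minimality, so equality holds throughout~\eqref{eq:crit}.

Now $\Delta=1-D/2$ takes the values $1,-1,1,\dots$ at $0,c_1,\dots,c_{N-1}$ and at one further point $b>c_{N-1}$, and is monotone between these points. This characterizes the Chebyshev polynomial: $\Delta(z)=T_N(1-2z/b)$. From $\Delta'(0)=-\frac12$ and $T_N'(1)=N^2$ we get $b=4N^2$. The roots of $T_N-1$ sum to zero, so $S=Nb/2=2N^3$.
\end{proof}

\subsection{Eigenvalues of a circular string}
Let $M\ge2$, and take positive masses $\mu_i$ and gaps $l_i$, $1\le i\le M$, with $\sum\mu_i=\sum l_i=1$. Put
\[
 \mathcal E(f)=\sum_{i=1}^M\frac{(f_{i+1}-f_i)^2}{l_i},\qquad f_{M+1}=f_1 .
\]
Let $0=z_0<z_1\le\dots\le z_{M-1}$ be the eigenvalues of $\mathcal E$ relative to $\sum\mu_if_i^2$.

\begin{lemma}\label{lem:string}
For $2\le N\le M$ we have $z_1+\dots+z_{N-1}\ge2N^3$. The inequality is strict if $N<M$.
\end{lemma}
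\begin{proof}
Let $K_\pm$ be the matrix of $\mathcal E$ with the boundary condition $f_{M+1}=\pm f_1$. Put $\mathsf M=\operatorname{diag}(\mu_i)$, $P=\prod l_i$, and
\[
 D(z)=-P\det(K_+-z\mathsf M).
\]
By the matrix-tree theorem, each principal minor of $K_+$ of order $M-1$ equals $\sum l_i/P=1/P$. Hence $D'(0)=\sum\mu_i=1$ and $D(z)=z\prod_{j=1}^{M-1}(1-z/z_j)$.

For $M\ge3$, passing from $K_+$ to $K_-$ changes only the two terms of the determinant that belong to the full cycle. Each changes from $-1/P$ to $1/P$. Thus
\[
 P\det(K_--z\mathsf M)=4-D(z),
\]
which is also immediate for $M=2$. Since $K_-$ is symmetric, $D-4$ has $M$ real roots, counted with multiplicity.

The polynomial $D$ is positive only on the $\lfloor M/2\rfloor$ intervals $(z_{j-1},z_j)$ with $j$ odd and, if $M$ is odd, on $(z_{M-1},\infty)$. On these intervals $(\log D)''<0$. So each bounded interval contains at most two roots of $D-4$, and the unbounded one, on which $D$ increases, contains one. All these roots are needed to reach the total $M$. Hence $D$ is admissible.

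For $N<M$, let $\widetilde D(z)=z\prod_{j=1}^{N-1}(1-z/z_j)$. The deleted factors lie in $(0,1)$ when $0<z<z_{N-1}$. Hence $\widetilde D>D$ wherever $D$ is positive in that range. So $\widetilde D$ is admissible, with all its required maxima strictly above $4$. Apply Lemma~\ref{lem:poly} to $\widetilde D$, or to $D$ when $N=M$.
\end{proof}

\subsection{From strings to curves}
\begin{proof}[Proof of Theorem~\ref{thm:cov}]
By Carath\'eodory's theorem we may replace $\mu$ by a finitely supported measure on $\gamma$ with the same first and second moments. Translate its mean to the origin. List its distinct support points $x_1,\dots,x_M$ in the order in which $\gamma$ first visits them, and let $\mu_i$ be their masses. The case $M=1$ is trivial.

The closed polygon $x_1\cdots x_M$ has length $L'\le L(\gamma)$. Set $l_i=|x_{i+1}-x_i|/L'$. Let $f^{(j)}$ list the coordinates of the $x_i$ along the $j$th vector of an orthonormal eigenbasis of $C_\mu$. Then
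\[
 \sum_j\mathcal E(f^{(j)})=\sum_i\frac{|x_{i+1}-x_i|^2}{l_i}=L'^2 .
\]
If $\lambda_p>0$, the functions $f^{(j)}/\sqrt{\lambda_j}$, $j\le p$, are orthonormal in $L^2(\mu)$ and orthogonal to the constants. In particular $p<M$. Ky Fan's principle and Lemma~\ref{lem:string} give
\[
 \sum_{j\le p}\frac{\mathcal E(f^{(j)})}{\lambda_j}\ge z_1+\dots+z_p\ge2(p+1)^3 .
\]
Multiplying by $\lambda_p-\lambda_{p+1}$ and summing over these $p$ proves~\eqref{eq:cov}.

Suppose that $\lambda_n\ge1$ and $L(\gamma)^2=2N^3$, where $N=n+1$. Then all $\lambda_j$ equal $1$ and $L'=L(\gamma)$. The strict case of Lemma~\ref{lem:string} forces $M=N$. The square matrix with rows $\sqrt{\mu_i}\,(1,x_i)$ is then orthogonal, so $|x_i-x_j|^2=1/\mu_i+1/\mu_j$ for $i\ne j$. By convexity,
\[
 L'=\sum_i\sqrt{\frac1{\mu_i}+\frac1{\mu_{i+1}}}
 \ge\sum_i\frac2{\sqrt{\mu_i+\mu_{i+1}}}\ge\sqrt{2N^3}.
\]
Equality forces equal masses, so the simplex is regular. Since $L'=L(\gamma)$, the curve is this polygon up to parametrization. Conversely, $\Gamma_n$ with equal masses at its vertices gives equality.
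\end{proof}

\section{A containing ellipsoid for every curve}\label{sec:fit}
We must now place an arbitrary curve inside a copy of the given region. We first describe the idea.

Theorem~\ref{thm:cov} says that for each measure on the curve, some rotation of the quadratic form has a small average. The minimax theorem turns this into a single form that is small on the whole curve. However, that form is only a mixture of rotations, and we need an actual rotation.

We recover one in two stages. Passing to extreme points shows that the mixing can be confined to short blocks of consecutive eigenvalues. This is harmless unless the last few coefficients are much larger than the rest. We spread those coefficients over a larger subspace beforehand, and at the end we choose their axes at random inside it.

For tubes, the relaxation is that of Varadarajan, Venkatesh, Ye and Zhang~\cite{VVYZ}. The extreme point argument adapts Pataki's rank bound~\cite{Pataki}. The use of Gaussian correlation to avoid a logarithmic loss follows Nazarov~\cite{GhomiWenk}.

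\subsection{A mixture of rotations}
For a list $\beta$ of length $d$, let $\K(\beta)$ be the set of symmetric operators on a given $d$-dimensional Euclidean space whose eigenvalues $b_1\le\dots\le b_d$ satisfy
\begin{equation}\label{eq:major}
 b_1+\dots+b_p\ge\beta_1+\dots+\beta_p\quad(1\le p\le d),\qquad\text{with equality for }p=d .
\end{equation}
This set is compact, and it is convex by Ky Fan's principle. Its members have eigenvalues in $[\beta_1,\beta_d]$. If $\beta$ is cut into sublists $\beta_I$, an orthogonal direct sum of members of the sets $\K(\beta_I)$ belongs to $\K(\beta)$.

\begin{lemma}\label{lem:mix}
Let $\gamma$ be a closed curve of length one in $\R^n$ and $\beta$ a list of length $n$. After a translation of $\gamma$, there is $B\in\K(\beta)$ with $\ip{Bx}x\le\kappa(\beta)$ for all $x\in\gamma$.
\end{lemma}
\begin{proof}
For a probability measure $\mu$ on $\gamma$, choose $B$ with eigenvalue $\beta_j$ on the $j$th eigenvector of $C_\mu$. By~\eqref{eq:cov},
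\[
 \tr(BC_\mu)=\sum_p(\lambda_p-\lambda_{p+1})(\beta_1+\dots+\beta_p)\le\kappa(\beta).
\]
The function $\tr(BC_\mu)=\min_o\int\ip{B(x-o)}{x-o}\,d\mu$ is continuous, linear in $B$ and concave in $\mu$. By the minimax theorem, one $B\in\K(\beta)$ satisfies $\tr(BC_\mu)\le\kappa(\beta)$ for all $\mu$.

The center of the smallest ball containing $B^{1/2}\gamma$ is a convex combination of points where this set touches the sphere. The weights define a measure $\mu$ on $\gamma$, and the squared radius of the ball is $\tr(BC_\mu)$. Translate the mean of $\mu$ to the origin.
\end{proof}

\subsection{Removing the mixture}
\begin{lemma}\label{lem:blocks}
Let $B\in\K(\beta)$, let $h\ge1$ be an integer, and let $X$ be a set of at most $h(h+1)/2$ points. There is $B'\in\K(\beta)$ such that
\begin{enumerate}
\item $\ip{B'x}x=\ip{Bx}x$ for all $x\in X$;
\item $B'$ is an orthogonal direct sum of operators in $\K(\beta_I)$, where the sets $I$ partition the indices into intervals of at most $h$ elements.
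\end{enumerate}
\end{lemma}
\begin{proof}
Let $B'$ be an extreme point of the compact convex subset of $\K(\beta)$ defined by the first condition. Fix an eigenbasis of $B'$, ordered by eigenvalue. Cut the indices after every $p$ for which~\eqref{eq:major} is an equality. The block of $B'$ on each resulting interval $I$ lies in $\K(\beta_I)$, and its inequalities~\eqref{eq:major} are strict except for the full sum.

Suppose $|I|>h$. The traceless symmetric operators on this block form a space of dimension at least $h(h+1)/2+h>|X|$. So one of them, $Z\ne0$, extended by zero, satisfies $\ip{Zx}x=0$ on $X$. For small $t>0$, both $B'\pm tZ$ lie in $\K(\beta)$ and satisfy the first condition. This contradicts extremality.
\end{proof}

\begin{proposition}\label{prop:regular}
Given $\eps\in(0,1)$ and $K\ge1$, there is an integer $d_0$ with the following property. Let $a$ be a list of length $n\ge d_0$ with $\kappa(a)\le2$ and $a_j\le Kj^2$ for all $j$. Then every closed curve of length one in $\R^n$ satisfies
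\[
 \rho_a(\gamma)\le\sqrt{\kappa(a)}+\eps+\sqrt{a_{d_0}} .
\]
\end{proposition}
\begin{proof}
Choose $\theta\in(0,1]$ so that $\sqrt{(1+\theta)^3\kappa+8\theta K}\le\sqrt\kappa+\eps/2$ for all $\kappa\in[0,2]$. Choose $d_0\ge2048\sqrt K/(\theta^2\eps)$. Define the slightly larger list
\[
 \beta_j=a_{\min(n,\lfloor(1+\theta)j\rfloor)}\le4Kj^2 .
\]
The map $j\mapsto\lfloor(1+\theta)j\rfloor$ is injective. It exceeds $n$ for at most $2\theta n$ indices $j\le n$, all larger than $n/2$, and for these $\beta_j\le Kn^2$. Therefore
\[
 \beta_1+\dots+\beta_p\le2\kappa(a)\bigl((1+\theta)p+1\bigr)^3+16\theta Kp^3 ,
\]
and so $\sqrt{\kappa(\beta)}\le\sqrt{\kappa(a)}+\eps/2$. Take $B$ from Lemma~\ref{lem:mix}.

We modify $B$ in steps, keeping an orthogonal decomposition $B=B_{\rm low}\oplus B_{\rm high}$ with the following properties.
\begin{itemize}
\item $B_{\rm low}$ acts on a space of dimension $d$ and lies in $\K(\beta_1,\dots,\beta_d)$.
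\item $B_{\rm high}$ has an orthonormal eigenbasis $u_{d+1},\dots,u_n$, and the eigenvalue of $u_j$ is at least $a_j$.
\end{itemize}
At the start, $d=n$. As long as $d\ge d_0$, put $h=\lfloor\theta d/4\rfloor\ge\theta d/8$. Choose $h(h+1)/2$ points of $\gamma$, equally spaced in arclength. Apply Lemma~\ref{lem:blocks} to $B_{\rm low}$ and the projections of these points.

Some interval of the resulting partition ends at an index $d'$ with $d/2\le d'\le d/2+h\le3d/4$. Move the blocks above $d'$ into $B_{\rm high}$. An eigenvector with label $j>d'$ has eigenvalue at least $\beta_i$, where $i$ is the first index of its interval. Here $i>j-h\ge(1-\theta/2)j$. Thus $(1+\theta)i\ge j$ and $\beta_i\ge a_j$, as required.

We now bound the loss in one step. Every point of $\gamma$ is within $h^{-2}$ of a chosen point, where the old and new forms agree. Both versions of $B_{\rm low}$ have norm at most $4Kd^2$. So $\ip{B_{\rm low}x}x^{1/2}$, and hence also $\ip{Bx}x^{1/2}$, increases on $\gamma$ by at most
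\[
 \frac{4\sqrt K\,d}{h^2}\le\frac{256\sqrt K}{\theta^2d}.
\]
Since $d'\le3d/4$, the total increase is at most $1024\sqrt K/(\theta^2d_0)\le\eps/2$.

When the process stops, $d<d_0$ and
\[
 \sum_{j>d}a_j\ip{u_j}x^2\le\bigl(\sqrt{\kappa(a)}+\eps\bigr)^2\qquad(x\in\gamma).
\]
Complete the $u_j$ to an orthonormal basis. Translate $\gamma$ along $u_1,\dots,u_d$ so that these coordinates vanish at one of its points. They then contribute at most $a_{d_0}$ to the sum.
\end{proof}

\subsection{The largest coefficients}
We use three known facts about standard Gaussian measure.
\begin{enumerate}
\item[(G1)] A $b$-Lipschitz function exceeds its mean by more than $tb$ with probability at most $e^{-t^2/2}$.
\item[(G2)] The probability of a finite intersection of closed, centrally symmetric convex sets is at least the product of their probabilities (Royen~\cite{Royen}).
\item[(G3)] For $s\le d$, the least singular value of an $s\times d$ standard Gaussian matrix is below $\sqrt d-\sqrt s-t$ with probability at most $e^{-t^2/2}$ \cite[Theorem~II.13]{DavidsonSzarek}.
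\end{enumerate}

\begin{proposition}\label{prop:closed}
For every $\eps>0$ there is $C_\eps$ such that every closed curve in $\R^n$ and every list $\alpha$ satisfy
\begin{equation}\label{eq:fit}
 \rho_\alpha(\gamma)\le\bigl((1+\eps)\sqrt{\kappa(\alpha)}+C_\eps\sqrt{\tau(\alpha)}\bigr)L(\gamma).
\end{equation}
\end{proposition}
\begin{proof}
Normalize $L(\gamma)=1$ and $\kappa(\alpha)=1$, and write $\tau=\tau(\alpha)\le16$. It suffices to prove $\rho_\alpha\le1+O(\eps)+C_\eps\sqrt\tau$ for $\eps\le1/10$, with an absolute constant in the $O$-term. We always have $\rho_\alpha\le\sqrt{\alpha_n}\le n^{3/2}\sqrt\tau$. So we may assume that $n$ is large in terms of $\eps$.

\smallskip\noindent\emph{Spreading the last coefficients.}
We have $\sum_j\alpha_j\le16n^3$. Since the harmonic series diverges, there is $c_0>0$, depending only on $\eps$, such that some integer $s\in[c_0n,\eps^3n/2]$ satisfies $\alpha_{n-s}\le\eps^3n^3/(2s)$. Put
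\[
 d=\lceil s/\eps^2\rceil,\qquad \sigma=\alpha_{n-s+1}+\dots+\alpha_n\le16n^3 .
\]
Since $d\le2s/\eps^2$, we have
\begin{equation}\label{eq:sd}
 c_0n\le d\le\eps n,\qquad s\le\eps^2d,\qquad \alpha_{n-s}\le\eps n^3/d .
\end{equation}
Define a nondecreasing list $a$ by
\[
 a_j=\alpha_j\quad(j\le n-d),\qquad a_j=\frac{\sigma+\eps n^3}d\quad(j>n-d).
\]
For $p>n-d$, the $p$th partial sum of $a$ is at most $2(1+\eps)(n+1)^3$, and $p+1\ge(1-\eps)(n+1)$. Hence $\kappa(a)\le(1+\eps)/(1-\eps)^3<2$.

For $2j\le n$ we have $ja_j\le\alpha_1+\dots+\alpha_{2j}\le54j^3$. For $2j>n$ we have $a_j\le17n^2/c_0\le68j^2/c_0$. So Proposition~\ref{prop:regular} applies with $K=68/c_0$, and its $d_0$ depends only on $\eps$. For large $n$ we have $a_{d_0}=\alpha_{d_0}\le\tau d_0^3$.

After a translation, we obtain an orthonormal basis $(u_j)$ such that
\begin{equation}\label{eq:R}
 \sum_{j\le n-d}\alpha_j\ip{u_j}x^2+\frac{\sigma+\eps n^3}d\,|y|^2\le R^2\qquad(x\in\gamma),
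\end{equation}
where $R=1+O(\eps)+d_0^{3/2}\sqrt\tau$. Here $y$ is the projection of $x$ onto the span $U$ of the last $d$ basis vectors. We are still free to rotate the basis within $U$.

\smallskip\noindent\emph{Random axes.}
Let $g_j$, $n-s<j\le n$, be independent standard Gaussian vectors in $U$, forming the rows of a matrix $G$. Put
\[
 \|y\|_G^2=\frac1d\sum_{j>n-s}\alpha_j\ip{g_j}y^2,\qquad\text{so that}\qquad \E\|y\|_G\le\sqrt{\sigma/d}\,|y| .
\]
Cut $\gamma$ into arcs of length at most $\eps\sqrt{d/(16n^3)}$. By~\eqref{eq:sd}, $C_1d$ arcs suffice, where $C_1$ depends only on $\eps$.

For one arc, let $\Phi(G)$ be the maximum of $\|y\|_G$ on it. This is a seminorm in $G$. For any fixed point of the arc, with projection $y$, we may bound $\Phi$ by $\|y\|_G$ plus the integral of $\|\cdot\|_G$ over the projected unit tangents. Taking expectations gives
\[
 \E\Phi\le\sqrt{\sigma/d}\,|y|+\eps .
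\]
By~\eqref{eq:R}, $|y|\le R\sqrt{d/(\eps n^3)}$ on $\gamma$. Since $\alpha_n\le\tau n^3$, the function $\Phi$ is $R\sqrt{\tau/\eps}$-Lipschitz in the Euclidean norm of $G$.

Choose $t$, depending only on $\eps$, with $(1-e^{-t^2/2})^{C_1}>e^{-\eps^2/2}$. By (G1) and (G2), with probability greater than $e^{-\eps^2d/2}$,
\begin{equation}\label{eq:allarcs}
 \|y\|_G\le\sqrt{\sigma/d}\,|y|+\delta\quad\text{on all of }\gamma,\qquad \delta=\eps+tR\sqrt{\tau/\eps}.
\end{equation}
By (G3) and~\eqref{eq:sd}, the least singular value of $G$ is below $(1-2\eps)\sqrt d$ with probability at most $e^{-\eps^2d/2}$. Hence some $G$ satisfies~\eqref{eq:allarcs} and has least singular value at least $(1-2\eps)\sqrt d$.

Orthonormalize its rows in the order $g_n,g_{n-1},\dots$ to get new vectors $u_n,\dots,u_{n-s+1}$. Complete them to an orthonormal basis of $U$. Deleting rows does not decrease the least singular value, so
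\[
 \sum_{j\ge i}\ip{u_j}y^2\le\frac1{(1-2\eps)^2d}\sum_{j\ge i}\ip{g_j}y^2\qquad(n-s<i\le n).
\]
Since the $\alpha_j$ are nondecreasing, a nonnegative combination of these inequalities gives
\[
 \sum_{j>n-s}\alpha_j\ip{u_j}y^2\le\frac{\|y\|_G^2}{(1-2\eps)^2}.
\]
By~\eqref{eq:sd}, the other $d-s$ axes in $U$ contribute at most $(\eps n^3/d)|y|^2$. Combining this with~\eqref{eq:R} and~\eqref{eq:allarcs}, the triangle inequality yields
\[
 \rho_\alpha(\gamma)\le\frac{R+\delta}{1-2\eps}.
\]
Since $\tau\le16$, the number $R$ is bounded in terms of $\eps$. The right side is therefore at most $1+O(\eps)+C_\eps\sqrt\tau$.
\end{proof}

\subsection{Open curves}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:tour}. The lower bound amounts to~\eqref{eq:fit} for all curves. This is trivial for $n=1$, so let $n\ge2$.

Choose $u_1$ parallel to $\gamma(1)-\gamma(0)$, or arbitrarily if $\gamma$ is closed. The projection $\bar\gamma$ of $\gamma$ onto $u_1^\perp$ is closed and no longer than $\gamma$. With $\bar\alpha=(\alpha_2,\dots,\alpha_n)$,
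\[
 \rho_\alpha(\gamma)\le\sqrt{\alpha_1}\,L(\gamma)+\rho_{\bar\alpha}(\bar\gamma).
\]
Here $\alpha_1\le\tau(\alpha)$ and $\tau(\bar\alpha)\le8\tau(\alpha)$. Moreover,
\[
 \alpha_2+\dots+\alpha_{p+1}\le\min\bigl\{2\kappa(\alpha)(p+2)^3,\ p\,\tau(\alpha)(p+1)^3\bigr\}.
\]
Use the first bound when $p+1\ge1/\eps$ and the second otherwise. This gives $\kappa(\bar\alpha)\le(1+\eps)^3\kappa(\alpha)+\tau(\alpha)/\eps$. Apply Proposition~\ref{prop:closed} to $\bar\gamma$ and rename $\eps$.
\end{proof}

\section{Curves of unit width}\label{sec:slab}
We prove the three parts of Theorem~\ref{thm:slab} in turn.

\subsection{An alternating slab}
Ghomi's bound in $\R^3$ uses a slab that the curve touches four times in alternation. In $\R^n$ one can require $n+1$ touches. This is a form of a classical equioscillation theorem~\cite{JonesKarlovitz}, and we include the short proof.

\begin{lemma}\label{lem:alt}
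If $\gamma\subset\R^n$ has positive width, there are a unit vector $u$ and parameters $t_0<\dots<t_n$ at which $\ip u\gamma$ alternately attains its maximum and its minimum.
\end{lemma}
\begin{proof}
Let $X^+(u)$ and $X^-(u)$ be the disjoint compact sets of parameters where the maximum and minimum are attained. Suppose the lemma fails. Then for every $u$, some polynomial of degree at most $n-1$ is positive on $X^+(u)$ and negative on $X^-(u)$.

This condition is convex in the polynomial, and for a fixed polynomial it is open in $u$. A partition of unity gives a continuous choice $p_u$. The polynomial $q_u=p_u-p_{-u}$ satisfies the same condition, so it is not constant. Then $u\mapsto q_u'$ is a continuous odd map from $S^{n-1}$ to $\R^{n-1}\setminus\{0\}$, contrary to the Borsuk--Ulam theorem.
\end{proof}

We now argue as in~\cite{Ghomi}. The projection of $\gamma$ onto $\R u$ has length $L_1\ge nw(\gamma)$. Its projection onto $u^\perp$ has width at least $w(\gamma)$, and thus length $L_2\ge m_{n-1}w(\gamma)$. Minkowski's inequality gives $L(\gamma)^2\ge L_1^2+L_2^2$. Hence $m_n^2\ge m_{n-1}^2+n^2$, and $m_1=1$ gives $m_n^2\ge n(n+1)(2n+1)/6$.

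\subsection{Existence of the limit}
Take curves in $\R^{n_1}$ and $\R^{n_2}$ with ratios $r_i=L_i/w_i$, scaled so that $w_i=r_i^{-1/3}$. Place them in orthogonal directions and join them end to end. The result has length $r_1^{2/3}+r_2^{2/3}$. Its width in a unit direction $(u_1,u_2)$ is at least
\[
 \max(w_1|u_1|,w_2|u_2|)\ge(w_1^{-2}+w_2^{-2})^{-1/2}=(r_1^{2/3}+r_2^{2/3})^{-1/2}.
\]
So $m_{n_1+n_2}^{2/3}\le m_{n_1}^{2/3}+m_{n_2}^{2/3}$. By Fekete's lemma, $m_n/n^{3/2}$ converges to its infimum $c$. Projecting along the chord between the endpoints gives $m_{n-1}^{\rm closed}\le m_n\le m_n^{\rm closed}$. Thus closed curves have the same limit.

\subsection{A curve shorter than the regular tour}
We push the edge midpoints of a simplex outward and adjust the inner product. Let $N\ge3$, with indices taken modulo $N$. On the space $V=\{f\in\R^N:\sum f_i=0\}$ use the Euclidean norm
\[
 \|f\|^2=\frac5{4N}\sum_i\Bigl(f_i^2+\frac15f_if_{i+1}\Bigr).
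\]
Define $A_i,B_i\in V$ through the corresponding inner product by
\[
 \ip{A_i}f=f_i,\qquad B_i=\tfrac58(A_i+A_{i+1}).
\]
Let $\Gamma$ be the closed polygon $A_1B_1A_2B_2\cdots A_NB_N$.

\begin{proposition}\label{prop:bump}
We have $w(\Gamma)\ge2$ and, with $\theta_j=2\pi j/N$,
\[
 L(\Gamma)=2N\Bigl(\sum_{j=1}^{N-1}\frac{17-15\cos\theta_j}{8(5+\cos\theta_j)}\Bigr)^{1/2}.
\]
\end{proposition}
\begin{proof}
The edges are $\pm(5A_{i+1}-3A_i)/8$ and $\pm(5A_i-3A_{i+1})/8$. The Fourier modes $f_i=e^{\sqrt{-1}\,i\theta_j}$, $1\le j<N$, form an orthogonal basis of the complexification of $V$, with squared norms $(5+\cos\theta_j)/4$. On the $j$th mode, each edge takes a value of squared modulus $(34-30\cos\theta_j)/64$. Parseval's identity gives the length.

For the width, it suffices to show that $\|f\|\le1$ whenever $\ip f\cdot$ takes values in an interval $[b-1,b+1]$ on $\Gamma$. Put $\phi_i=f_i-b$ and $s_i=\phi_i+\phi_{i+1}$. The conditions at the vertices read
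\[
 |\phi_i|\le1,\qquad \bigl|s_i+\tfrac25b\bigr|\le\tfrac85 .
\]
The first gives $\phi_i\phi_{i+1}\ge|s_i|-1$. Using the second for each sign of $s_i$, we get
\[
 \phi_i^2+\phi_{i+1}^2+\tfrac25\phi_i\phi_{i+1}
 =s_i^2-\tfrac85\phi_i\phi_{i+1}
 \le\tfrac85+|s_i|\bigl(|s_i|-\tfrac85\bigr)
 \le\tfrac85-\tfrac25bs_i .
\]
Average over $i$. Since $f$ has mean zero, the result is
\[
 \tfrac85\|f\|^2+\tfrac{12}5b^2\le\tfrac85+\tfrac45b^2 ,
\]
and so $\|f\|\le1$.
\end{proof}

The mean of $1/(5+\cos\theta)$ over the circle is $1/\sqrt{24}$. Since $\dim V=N-1$, letting $N\to\infty$ gives
\[
 c^2\le\frac1{2\pi}\int_0^{2\pi}\frac18\Bigl(\frac{92}{5+\cos\theta}-15\Bigr)d\theta
 =\frac{23}{4\sqrt6}-\frac{15}8=0.47242\ldots
\]
This completes the proof of Theorem~\ref{thm:slab}. It also shows that the term involving $\eta$ cannot be dropped from Theorem~\ref{thm:main}, even for closed curves.

\begin{remark}
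The recursions in this section carry the three-dimensional bounds of~\cite{Ghomi} and~\cite{BCWL} into higher dimensions. For instance, $m_3^2+16\le m_4^2$ and $m_4^{2/3}\le m_3^{2/3}+1$ give $5.49<m_4<6.5$.
\end{remark}

\section{Scope and the asymptotic conclusion}\label{sec:end}
Theorem~\ref{thm:cov} is exact in every dimension. Theorem~\ref{thm:main} gives the order of the escape length for all ellipsoids and elliptic cylinders, but it gives the sharp constant only in the limit $\eta\to0$. We have not tried to make $C_\eps$ small. We do not determine the slab constant $c$, and our methods do not identify the open or closed minimizer in $\R^3$ sought in~\cite{BCWL}.

For tubes we expect the error term in Corollary~\ref{cor:tube} to vanish for closed curves. Our reason is that the relaxed problem is solved exactly by a regular tour, so the only loss in Section~\ref{sec:fit} occurs when a mixture of rotations is replaced by a single one. We have not proved the following.

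\begin{conjecture}
If $k$ and $n-k$ are sufficiently large, then a shortest closed curve in $\R^n$ that fits in no open unit tube around a $k$-dimensional affine subspace is a regular tour, of length
\[
 \min_{k<p\le n}\sqrt{\frac{2(p+1)^3}{p-k}} .
\]
\end{conjecture}

\begin{thebibliography}{99}
\small
\bibitem{AdhikariPitman} A. Adhikari and J. Pitman, The shortest planar arc of width 1, \emph{Amer. Math. Monthly} 96 (1989), 309--327.
\bibitem{AHKS} A. Antoniadis, R. Hoeksma, S. Kisfaludi-Bak and K. Schewior, Online search for a hyperplane in high-dimensional Euclidean space, \emph{Inform. Process. Lett.} 177 (2022), 106262.
\bibitem{BCWL} T. S. Bartels, D. K. Choy, R. Wu and T. Li, A short open space curve of unit width, arXiv:2610.19585 (2026).
\bibitem{Bellman} R. Bellman, Minimization problem, \emph{Bull. Amer. Math. Soc.} 62 (1956), 270.
\bibitem{Brandenberg} R. Brandenberg, Radii of regular polytopes, \emph{Discrete Comput. Geom.} 33 (2005), 43--55.
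\bibitem{DavidsonSzarek} K. R. Davidson and S. J. Szarek, Local operator theory, random matrices and Banach spaces, in \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I, North-Holland, 2001, 317--366.
\bibitem{FinchWetzel} S. R. Finch and J. E. Wetzel, Lost in a forest, \emph{Amer. Math. Monthly} 111 (2004), 645--654.
\bibitem{Ghomi} M. Ghomi, The length, width, and inradius of space curves, \emph{Geom. Dedicata} 196 (2018), 123--143.
\bibitem{GhomiWenk} M. Ghomi and J. Wenk, Shortest closed curve to contain a sphere in its convex hull, \emph{Bull. London Math. Soc.} 56 (2024), doi:10.1112/blms.13066.
\bibitem{JonesKarlovitz} R. C. Jones and L. A. Karlovitz, Equioscillation under nonuniqueness in the approximation of continuous functions, \emph{J. Approx. Theory} 3 (1970), 138--145.
\bibitem{KingMixon} E. J. King and D. G. Mixon, Short spherical $t$-design curves, arXiv:2607.15386 (2026).
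\bibitem{Kozdoba} M. Kozdoba, On the smallest $L_2$ projection of a curve in $\R^n$, arXiv:0912.5323 (2009).
\bibitem{Krein} M. G. Krein, On certain problems on the maximum and minimum of characteristic values and on the Lyapunov zones of stability, \emph{Amer. Math. Soc. Transl.} (2) 1 (1955), 163--187.
\bibitem{Pataki} G. Pataki, On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues, \emph{Math. Oper. Res.} 23 (1998), 339--358.
\bibitem{Royen} T. Royen, A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions, \emph{Far East J. Theor. Stat.} 48 (2014), 139--145.
\bibitem{VVYZ} K. Varadarajan, S. Venkatesh, Y. Ye and J. Zhang, Approximating the radii of point sets, \emph{SIAM J. Comput.} 36 (2007), 1764--1776.
\bibitem{ZalgallerPlanar} V. A. Zalgaller, How to get out of the woods? (On a problem of Bellman), \emph{Mat. Prosveshchenie} (2) 6 (1961), 191--195.
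\bibitem{Zalgaller} V. A. Zalgaller, The problem of the shortest space curve of unit width, \emph{Mat. Fiz. Anal. Geom.} 1 (1994), 454--461.
\end{thebibliography}

\end{document}
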